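\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\Prob}{Prob}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Dmin}{D_{\min}}
\newcommand{\Dcyc}{D_{\mathrm{cyc}}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title{The Generalized Asymptotic Equipartition Property: Mixing Codebooks and Arbitrary Distortion Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The generalized asymptotic equipartition property (AEP) says that a random codeword matches a source string of length $n$, to within distortion $D$, with probability about $e^{-nR(D)}$. For codebooks with memory it is known when the distortion measure is bounded and $D$ is not the minimal level $\Dmin$, or when adjacent blocks of the codebook are independent up to a constant factor. We prove it for all $\psi$-mixing codebooks, all stationary ergodic sources and all distortion measures, without moment assumptions. The lower limit of the matching exponent equals $R(D)$ for every $D$, and the limit exists unless $D=\Dmin>0$ and $R(D)<\infty$. The same holds for Gaussian codebooks with a continuous positive spectral density. It becomes false if the mixing constant may grow with the block length, however slowly. At $\Dmin$ we give a necessary and sufficient condition for memoryless sources and finite-state Markov codebooks, and we show that for general sources the answer is not determined by the null sets of the codebook.
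\end{abstract}

\section{Introduction}

Let $X_1^n$ be a string from a stationary ergodic source, and let codewords $Y_1^n$ be drawn at random from the $n$th marginal $Q_n$ of a stationary law $\QQ$. The number of codewords needed before one of them lies within distortion $D$ of $X_1^n$ is governed by the probability of the distortion ball $B_n(X_1^n,D)$. The \emph{generalized AEP} is the statement
\begin{equation}\label{e:aep}
-\frac1n\log Q_n\bigl(B_n(X_1^n,D)\bigr)\to R(D)\quad\text{a.s.},
\end{equation}
where $R(D)$ is a limit of minimal relative entropies. Estimates of this kind go back to Shannon \cite{Sha}. They underlie the analysis of mismatched codebooks, approximate pattern matching and lossy Lempel-Ziv schemes; see \cite{YK} and the survey \cite{DK}.

For codebooks with memory the usual hypothesis is that, for some gap $g\ge0$ and some constant $1\le C<\infty$,
\begin{equation}\label{e:mix}
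C^{-1}\QQ(A)\QQ(B)\le\QQ(A\cap B)\le C\,\QQ(A)\QQ(B)
\end{equation}
for all $n$, all $A\in\sigma(Y_1^n)$ and all $B\in\sigma(Y_{n+g+1}^\infty)$. This is called $\psi^\pm$-mixing in \cite{DK}. It holds for every $\psi$-mixing process, and in particular for finitely dependent processes and for functions of irreducible aperiodic finite Markov chains.

Two kinds of results are available. Chi \cite{Chi1} (see also \cite{DK}) proved \eqref{e:aep} under \eqref{e:mix} for \emph{bounded} distortion measures, leaving out the minimal distortion level $\Dmin$. With the same restrictions, \eqref{e:mix} can be weakened to condition (S) of \cite{BD}; see \cite{Chi2,DK}. Harrison \cite{Har} treated arbitrary distortion measures and all $D$, but only for $g=0$. That assumption makes $Q_n$ equivalent to a product measure, so that the least possible distortion is a sum of single-letter terms, and he remarks on the apparent difficulty of doing without this. It excludes every Markov chain with a forbidden transition and every Gaussian process with memory. Neither kind of result covers a correlated Gaussian codebook with squared error.

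Our main result is that \eqref{e:mix} alone suffices. For every gap, source and distortion measure, \eqref{e:aep} holds except possibly at $D=\Dmin$, and even there it holds with $\liminf$ in place of the limit. This extends to a larger class that includes all Gaussian ARMA codebooks. On the other hand, neither inequality in \eqref{e:mix} can be dropped, and the constant in the upper bound cannot be replaced by any sequence tending to infinity.

At $\Dmin$ a gap produces new behavior. We determine exactly when the limit exists for memoryless sources and finite-state Markov codebooks. For general sources and bounded distortion measures, we show that the only obstruction is a ball that is null or within $O(1/n)$ in radius of being null. We do not give an exact criterion at $\Dmin$ in full generality. An example shows that, unlike the criterion in \cite{Har}, it could not be stated in terms of the null sets of the $Q_n$ and the finiteness of $R(\Dmin)$.

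The main results are in Sections \ref{s:rate} and \ref{s:aep}. Section \ref{s:ext} goes beyond \eqref{e:mix}, and Section \ref{s:proofs} contains the proofs. There are two main tools. The first is a splicing lemma, which joins two exponentially rare events across a gap at a bounded cost in distortion. The second is a covering argument for $D=\Dmin$, which takes the place of the random walk used in \cite{Har}.

\section{Characterization of the rate function}\label{s:rate}

The alphabets $S$ and $T$ are Borel spaces, and $\rho:S\times T\to[0,\infty)$ is any measurable function. The source $(X_n)_{n\ge1}$ is stationary and ergodic with values in $S$. The process $(Y_n)_{n\ge1}$ is stationary with values in $T$, has law $\QQ$, and is independent of the source. The laws of $X_1^n$ and $Y_1^n$ are $P_n$ and $Q_n$. Logarithms are natural. \emph{In this section and the next, $\QQ$ satisfies \eqref{e:mix}.}

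Put $\rho_n(x_1^n,y_1^n):=n^{-1}\sum_{k=1}^n\rho(x_k,y_k)$ and $B_n(x_1^n,D):=\{y_1^n:\rho_n(x_1^n,y_1^n)\le D\}$. For real $D$, define
\[
L_n(D):=-\frac1n\log Q_n\bigl(B_n(X_1^n,D)\bigr),\qquad
R_n(D):=\frac1n\inf_W H(W\|P_n\times Q_n).
\]
Here $H$ is relative entropy, and $W$ ranges over the laws on $S^n\times T^n$ with first marginal $P_n$ and $E_W\rho_n\le D$. Let $\hat R_n(D)$ be the random variable obtained by replacing $P_n$ with the point mass at $X_1^n$.

Write $E_Y$ for expectation over $(Y_n)$ with the source held fixed, and let
\[
F_n(\beta):=-\log E_Ye^{-\beta n\rho_n(X_1^n,Y_1^n)},\qquad\beta\ge0.
\]
Harrison \cite[Prop.~1]{Har} showed that, for all $\rho$ and $D$ and with no mixing assumption,
\begin{equation}\label{e:dual}
R_n(D)=\sup_{\beta\ge0}\Bigl[\frac{EF_n(\beta)}n-\beta D\Bigr],\qquad
\hat R_n(D)=\sup_{\beta\ge0}\Bigl[\frac{F_n(\beta)}n-\beta D\Bigr].
\end{equation}
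This duality survives in the limit.

\begin{prop}\label{p:rate}
The limits $f(\beta):=\lim_nEF_n(\beta)/n$ and $R(D):=\lim_nR_n(D)$ exist in $[0,\infty]$, and $R(D)=\sup_{\beta\ge0}[f(\beta)-\beta D]$ for all $D$.
\end{prop}

Thus $R$ is convex, nonincreasing and lower semicontinuous, and hence right continuous. Define $\Dmin:=\inf\{D:R(D)<\infty\}\in[0,\infty]$. The rate function also has a pathwise description, with no exceptional level.

\begin{thm}\label{t:liminf}
For every $D$,
\[
\liminf_{n\to\infty}L_n(D)=\liminf_{n\to\infty}\hat R_n(D)=R(D)\quad\text{a.s.}
\]
\end{thm}

\section{The generalized AEP}\label{s:aep}

\begin{thm}\label{t:lim}
Both $L_n(D)$ and $\hat R_n(D)$ converge a.s.\ to $R(D)$, except possibly when $0<D=\Dmin$ and $R(D)<\infty$.
\end{thm}

To study the remaining case we use the least possible total distortion,
\[
m_n:=\essinf_{Y_1^n}\,n\rho_n(X_1^n,Y_1^n).
\]
Clearly $L_n(D)=\infty$ when $m_n>nD$. The next theorem is a converse, up to an additive constant.

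\begin{thm}\label{t:window}
Suppose that $\Dmin<\infty$, and that $\rho$ is bounded or $g=0$. Put $\omega:=g\sup\rho$, with $\omega:=0$ if $g=0$. Then a.s.\ $m_n/n\to\Dmin$ and
\[
L_n\bigl((m_n+2\omega)/n\bigr)\to R(\Dmin).
\]
In particular, a.s., $L_n(\Dmin)\to R(\Dmin)$ along every subsequence on which $m_n\le n\Dmin-2\omega$.
\end{thm}

When $g=0$, $m_n$ is an ergodic sum and this recovers the description in \cite{Har}. In that case, given $R(\Dmin)<\infty$, Harrison's condition for a.s.\ convergence is that $m_1$ be a.s.\ constant. Equivalently, $m_n\le n\Dmin$ a.s.\ for all $n$. For memoryless sources this second form extends to Markov codebooks with forbidden transitions.

Let $(Y_n)$ be a Markov chain on a finite set $T$. Put $\underline\rho(j):=\essinf\rho(X_1,j)$, and let $\Dcyc$ be the least average of $\underline\rho$ around a cycle of the transition graph.

\begin{thm}\label{t:iff}
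Let the source be memoryless, and let $(Y_n)$ be an irreducible aperiodic finite Markov chain. Let $D=\Dmin<\infty$. Then $R(D)<\infty$, and the following are equivalent:
\begin{enumerate}
\item[(i)] $L_n(D)\to R(D)$ a.s.;
\item[(ii)] $\lim_nL_n(D)$ exists with positive probability;
\item[(iii)] $m_n\le nD$ a.s.\ for every $n$;
\item[(iv)] $D=\Dcyc$.
\end{enumerate}
If they fail, then a.s.\ $L_n(D)=\infty$ infinitely often.
\end{thm}

Here $S$ and $\rho$ are still arbitrary. Functions of such chains are covered by lifting $\rho$ to the hidden states. Two examples show that (iii) does not imply (i) if either hypothesis is removed.

\emph{A source with memory.} Let $X_k=(U_k,U_{k+1})$, where the $U_k$ are independent fair bits. Let $(Y_n)$ be a Markov chain on $\{a,b,*\}$ whose transition probabilities are all positive except for $q(a,b)=q(b,a)=0$. Put
\[
\rho(x,a):=1,\qquad\rho((u,u'),b):=1+u'-u,\qquad\rho(x,*):=4.
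\]
An allowed string with $j$ stars has at most $j+1$ runs of $b$, so its total distortion is at least $n+2j-1$. The allowed strings in the ball of radius $1$ are therefore $a^n$ and, if $U_{n+1}\le U_1$, also $b^n$. Hence $\Dmin=1$, $R(1)<\infty$, and (iii) holds. If $q(a,a)\ge q(b,b)$, then $L_n(1)$ converges a.s. If $q(a,a)<q(b,b)$, then it has two finite limit points on $\{U_1=0\}$. So codebooks whose marginals have the same null sets can behave differently.

\emph{A codebook with infinitely many states.} Let the $X_k$ be independent fair bits with partial sums $\Sigma_n$. Let $Y_k=(U_k,U_{k+1})$, where the $U_k$ are i.i.d.\ integers with $\Prob\{U_1\ge j\}=e^{-j^3}$ for $j\ge0$. Put $\rho(x,(u,u')):=x+(1+u'-u)^+$. The total distortion is at least $\Sigma_n+n-U_1$, with equality if all the $U_k$ vanish. Hence $R(D)$ is bounded for $D>3/2$, while
\[
nL_n(D)\ge\bigl((\Sigma_n+n-nD)^+\bigr)^3.
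\]
It follows that $\Dmin=3/2$ and $R(\Dmin)<\infty$. Since $\Sigma_n\ge n/2+\sqrt n$ infinitely often, $\limsup_nL_n(\Dmin)=\infty$ a.s. Yet $m_n=\Sigma_n\le n$. This also shows that $m_n/n$ need not tend to $\Dmin$ when $\rho$ is unbounded.

\section{Extensions beyond $\psi$-mixing}\label{s:ext}

Call a stationary law $\QQ$ \emph{admissible} if for all $p>1$ and $\eta>0$ there is a stationary law $\tilde\QQ$, satisfying \eqref{e:mix} for some $g$ and $C$, such that for all large $n$ and all measurable $U\ge0$ on $T^n$,
\begin{equation}\label{e:adm}
\|U\|_{L^1(Q_n)}\le e^{n\eta}\|U\|_{L^p(\tilde Q_n)},\qquad
\|U\|_{L^1(\tilde Q_n)}\le e^{n\eta}\|U\|_{L^p(Q_n)}.
\end{equation}

\begin{thm}\label{t:ext}
Proposition \ref{p:rate} and Theorems \ref{t:liminf} and \ref{t:lim} hold for every admissible $\QQ$. The following laws are admissible:
\begin{enumerate}
\item[(a)] stationary real Gaussian laws whose spectral density is a positive continuous function times a nonnegative, nonzero trigonometric polynomial;
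\item[(b)] stationary laws satisfying \eqref{e:mix} with $g=0$ and with $C$ replaced by $C_n=e^{o(n)}$.
\end{enumerate}
\end{thm}

By (b), subexponential constants are harmless when there is no gap. With a gap, no growth at all can be allowed.

\begin{prop}\label{p:sharp}
In each of the following cases there are a source, a distortion measure and a stationary ergodic $\QQ$ such that a.s.\ $\liminf_nL_n(D)>\limsup_nR_n(D)$ for a whole interval of values of $D$.
\begin{enumerate}
\item[(a)] The upper bound in \eqref{e:mix} holds with $g=0$, and the alphabets are finite.
\item[(b)] With $g=2$, the lower bound in \eqref{e:mix} holds, and the upper bound holds with $C$ replaced by $O(C_n)$. Here $1\le C_n\to\infty$ is any prescribed sequence.
\end{enumerate}
\end{prop}

\section{Proofs}\label{s:proofs}

We assume \eqref{e:mix} until Section \ref{s:extproof}. Like $E_Y$, probabilities $\QQ(\cdot)$ are computed with the source held fixed. Intervals are sets of integers. For an interval $I$, put
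\[
Z_I:=\sum_{k\in I}\rho(X_k,Y_k),\qquad F_I(\beta):=-\log E_Ye^{-\beta Z_I},\qquad m_I:=\essinf_Y Z_I.
\]
A subscript $n$ stands for $(0,n]$, and $c:=\log C$. Disjoint intervals are \emph{separated} if at least $g$ integers lie between any two of them. If $U_1,\dots,U_r\ge0$ depend on $Y$ through separated intervals, then \eqref{e:mix} and induction give
\begin{equation}\label{e:prod}
C^{1-r}\prod_jE_YU_j\le E_Y\prod_jU_j\le C^{r-1}\prod_jE_YU_j.
\end{equation}
Since \eqref{e:mix} persists when $g$ is increased, we take $g\ge1$ in Sections \ref{s:splice} and \ref{s:main}.

\subsection{Properties of $f$ and its dual}

We use Kingman's theorem \cite{Kin} in the following form: a superadditive process $(G_n)$ over an ergodic system, with values in $[0,\infty]$, satisfies $G_n/n\to\lim_kEG_k/k$ a.s. The next lemma is a simple consequence. More general versions with gaps are proved in \cite{Raq}.

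\begin{lem}\label{l:king}
Let $G_{(a,b]}=G_{b-a}(X_{a+1}^b)\in[0,\infty]$, with $G_\emptyset=0$, be nondecreasing under inclusion of intervals. Suppose that $G_I\ge G_J+G_{J'}-c$ for separated $J,J'\subset I$. Then $EG_n/n$ has a limit in $[0,\infty]$, and $G_n/n$ converges to it a.s.
\end{lem}

\begin{IEEEproof}
The process $(G_{(a,b-g]}-c)^+$, indexed by $a<b$, is superadditive. This follows from the assumed inequality when both summands are positive, and from monotonicity otherwise.
\end{IEEEproof}

By \eqref{e:prod} the lemma applies to $F_I(\beta)$. So $f(\beta)$ exists and $F_n(\beta)/n\to f(\beta)$ a.s. The function $f$ is concave and nondecreasing with $f(0)=0$. On $(0,\infty)$ it is either finite throughout or infinite throughout.

Fix $k\ge1$ and consider the windows $(s,s+k]\subset(a,n]$. Each index lies in at most $k$ of them, and windows with the same $s$ modulo $k+g$ are separated. As is customary in large deviations theory, we apply H\"older's inequality to the $k+g$ residue classes. Together with \eqref{e:prod}, this gives
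\begin{equation}\label{e:avg}
F_{(a,n]}(\beta)\ge F_{(a,n]}\Bigl(\frac{\beta k}{k+g}\Bigr)\ge\frac1{k+g}\sum_{s=a}^{n-k}\bigl(F_{(s,s+k]}(\beta)-c\bigr).
\end{equation}
Taking expectations, dividing by $n$ and letting $n\to\infty$, we get
\begin{equation}\label{e:EF}
EF_k(\beta)\le(k+g)f\Bigl(\frac{\beta k}{k+g}\Bigr)+c.
\end{equation}

\begin{IEEEproof}[Proof of Proposition \ref{p:rate}]
Let $R^*(D):=\sup_{\beta\ge0}[f(\beta)-\beta D]$. By \eqref{e:dual}, $\liminf_kR_k(D)\ge R^*(D)$. By \eqref{e:dual} and \eqref{e:EF}, $kR_k(D)\le(k+g)R^*(D)+c$.
\end{IEEEproof}

Suppose that $f$ is finite, and let $\mathcal B$ be the dense set of $\beta>0$ at which it is differentiable. For $\beta\in\mathcal B$ put $r(\beta):=f(\beta)-\beta f'(\beta)$. The next lemma is the change of measure from the G\"artner-Ellis theorem \cite{DZ}.

\begin{lem}\label{l:tilt}
If $f$ is finite, then a.s.\ the following holds. Let $I_n$ be $(0,tn]$ or $((1-t)n,n]$, with $t\in(0,1]$ rational. For all $\beta\in\mathcal B$ and $\epsilon>0$,
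\[
\limsup_{n\to\infty}-\frac1n\log\QQ\{Z_{I_n}\le tn(f'(\beta)+\epsilon)\}\le t\,r(\beta).
\]
\end{lem}

\begin{IEEEproof}
We first check that $F_{I_n}(\beta)/n\to tf(\beta)$. Only the second kind of interval needs an argument. The upper bound follows from $F_n\ge F_{(0,(1-t)n-g]}+F_{I_n}-c$. By \eqref{e:EF}, $F_k(\beta)$ is integrable, so \eqref{e:avg} and the ergodic theorem give
\[
\liminf_nF_{I_n}(\beta)/n\ge t\,(EF_k(\beta)-c)/(k+g).
\]
Letting $k\to\infty$ gives the lower bound. The convergence holds a.s.\ for all rational $\beta>0$, and hence for all $\beta>0$, by monotonicity and the continuity of $f$.

Now tilt $\QQ$ by the density $\exp(F_{I_n}(\beta)-\beta Z_{I_n})$. Since $f$ is differentiable at $\beta$, Chernoff's bound shows that the event $\{|Z_{I_n}-tnf'(\beta)|\le tn\epsilon'\}$ has tilted probability tending to one, for every $\epsilon'>0$. Its $\QQ$-probability is therefore at least $\exp(-tn(r(\beta)+\beta\epsilon')-o(n))$. Let $\epsilon'\downarrow0$.
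\end{IEEEproof}

\subsection{A splicing lemma}\label{s:splice}

Lemma \ref{l:tilt} misses the linear pieces of $R$. The classical remedy is to concatenate two events, as in the subadditive approach to large deviations \cite{DZ,Chi2}. When $\rho$ is unbounded, however, the two events might force a huge distortion in the gap between them. We let their intervals overlap, and then choose the position of the gap.

\begin{lem}\label{l:splice}
Fix $0<s<t<1$ and $K>0$. There is a constant $M$ such that a.s., for all large $n$,
\[
\QQ\{Z_n\le u+v+M\}\ge\frac1{2C}\,\QQ\{Z_{(0,tn]}\le u\}\,\QQ\{Z_{(sn,n]}\le v\}
\]
whenever both probabilities on the right are at least $e^{-Kn}$.
\end{lem}

\begin{IEEEproof}
Put $w:=(t-s)/2$, $\Gamma:=e^{4gK/w}$ and $\eta:=1/(2C^3\Gamma)$. Since $Z_g$ is finite, we can choose $M$ so that the source event $\{\QQ\{Z_g>M\}>\eta\}$ has probability less than $w/4$. By the ergodic theorem, for large $n$ fewer than $wn/2$ indices $k\le n$ violate
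\begin{equation}\label{e:gap}
\QQ\{Z_{(k,k+g]}>M\}\le\eta.
\end{equation}

Let $a_k:=\QQ\{Z_{(0,k]}\le u\}$ and $b_k:=\QQ\{Z_{(k,n]}\le v\}$. Since $\rho\ge0$, $a_k$ is nonincreasing and $b_k$ is nondecreasing. Telescoping in each residue class modulo $g$ gives
\[
\sum_{sn\le k\le tn}\log\frac{a_{k-g}\,b_{k+2g}}{a_k\,b_{k+g}}\le2gKn.
\]
For large $n$ this sum has at least $wn$ terms, all nonnegative. At least $wn/2$ of them are therefore at most $\log\Gamma$. Choose such a $k$ that also satisfies \eqref{e:gap}. Using $\rho\ge0$ again, and then \eqref{e:prod},
\begin{align*}
\QQ\{Z_n\le u+v+M\}
&\ge\QQ\{Z_{(0,k]}\le u,\ Z_{(k+g,n]}\le v\}\\
&\qquad-\QQ\{Z_{(0,k-g]}\le u,\ Z_{(k,k+g]}>M,\ Z_{(k+2g,n]}\le v\}\\
&\ge C^{-1}a_kb_{k+g}-C^2\eta\,a_{k-g}b_{k+2g}\\
&\ge(2C)^{-1}a_kb_{k+g}.
\end{align*}
Finally, $a_k\ge a_{\lfloor tn\rfloor}$ and $b_{k+g}\ge b_{\lfloor sn\rfloor}$.
\end{IEEEproof}

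\subsection{The generalized AEP}\label{s:main}

Here we prove Theorems \ref{t:liminf} and \ref{t:lim}.

\subsubsection{The lower bound}
Chernoff's bound and \eqref{e:dual} give $L_n(D)\ge\hat R_n(D)\ge F_n(\beta)/n-\beta D$ for all $\beta\ge0$. Hence
\begin{equation}\label{e:LB}
\liminf_nL_n(D)\ge\liminf_n\hat R_n(D)\ge R(D)\quad\text{a.s.}
\end{equation}
This settles every $D$ with $R(D)=\infty$. Since $\hat R_n\le L_n$, it remains only to bound $L_n$ from above.

\subsubsection{The upper bound when $D>\Dmin$}
In this case $f$ is finite. Some $\beta\in\mathcal B$ has $f'(\beta)<D$, since otherwise $R$ would be infinite on $(-\infty,D)$. Let $\beta_0$ be the infimum of such $\beta$.

If $\beta_0=0$, then Lemma \ref{l:tilt} with $t=1$ gives $\limsup_nL_n(D)\le f(\beta)\le R(D)+\beta D$ for all $\beta\in\mathcal B$. Let $\beta\downarrow0$.

If $\beta_0>0$, take $\beta_1<\beta_0<\beta_2$ with $\beta_1,\beta_2\in\mathcal B$, and put $d_i:=f'(\beta_i)$. Then $d_1\ge D>d_2\ge0$, so $D=\theta d_1+(1-\theta)d_2$ for some $\theta\in(0,1]$. There are rationals $0<s<t<\theta$, as close to $\theta$ as we like, and $\epsilon>0$, such that
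\[
t(d_1+\epsilon)+(1-s)(d_2+\epsilon)<D.
\]
Apply Lemma \ref{l:tilt} to $(0,tn]$ with $\beta_1$ and to $(sn,n]$ with $\beta_2$. Lemma \ref{l:splice} then gives $\limsup_nL_n(D)\le t\,r(\beta_1)+(1-s)r(\beta_2)$ a.s. Letting $s,t\to\theta$, we obtain
\[
\limsup_nL_n(D)\le\theta r(\beta_1)+(1-\theta)r(\beta_2)\le f(\beta_2)-\beta_1D.
\]
As $\beta_1,\beta_2\to\beta_0$, the right side tends to $f(\beta_0)-\beta_0D\le R(D)$.

\subsubsection{The case $D=0$}
Lemma \ref{l:king} applies to $G_I:=-\log\QQ\{Z_I=0\}=\sup_\beta F_I(\beta)$. By monotone convergence and \eqref{e:dual}, $EG_n=nR_n(0)$. Thus $L_n(0)\to R(0)$ a.s. This is the usual argument for exact matching; compare \cite{Raq}.

\subsubsection{The case $D=\Dmin>0$}
Assume that $R(D)<\infty$, and that $\liminf_nL_n(D)>r>0$ with positive probability. We must show that $r\le R(D)$.

Put $V_k:=Z_k-kD$. The idea is that a path with small drift can be almost covered by long intervals over which it barely rises, and that each such interval costs $r$ per letter. The first step is a finite form of the recurrence principle of Kesten \cite{Kes} and Atkinson \cite{Atk}. The covering is modeled on Steele's proof of Kingman's theorem \cite{Ste}.

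\emph{Constants.} For some $N_0$, the set $\mathcal E$ of source sequences satisfying
\[
\QQ\{V_j\le0\}\le e^{-rj}\quad\text{for all }j\ge N_0
\]
has positive probability. Fix $0<\epsilon<1/4$ and make the following choices in order.
\begin{itemize}
\item By ergodicity, choose $h$ so that, with probability more than $1-\epsilon$, one of the sequences $X_{i+1}^\infty$, $0\le i<h$, lies in $\mathcal E$.
\item Choose $N\ge N_0$ so that $(h+g)/N<\epsilon$ and, for all large $n$,
\begin{equation}\label{e:count}
(2C)^{n/N}\sum_{i\le2n/N}\binom{n+1}i\le e^{\epsilon n}.
\end{equation}
\item Choose $\ell$ with $hN/\ell<\epsilon/2$.
\item Let $\mathcal E_\eta$ be the subset of $\mathcal E$ on which $\QQ\{V_j\le\eta\}\le2e^{-rj}$ for $N\le j\le\ell$. These sets increase to $\mathcal E$ as $\eta\downarrow0$. Choose $\eta>0$ so that the defining property of $h$ also holds for $\mathcal E_\eta$.
\item Choose $\delta>0$ with $2hN\delta/\eta<\epsilon/2$.
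\end{itemize}

Consider the event
\[
\mathcal A_n:=\{V_n\le\delta n,\ \text{and }V_k\ge-\delta n\text{ for all }k\le n\}.
\]
If $V_k<-\delta n$ for some $k\le n$, then $k>\delta n/D$ and $Z_k\le k(D-\delta)$. By \eqref{e:LB}, $L_k(D-\delta)\to\infty$, so this has superexponentially small probability. By the case $D>\Dmin$,
\begin{equation}\label{e:An}
-\frac1n\log\QQ(\mathcal A_n)\to R(D+\delta)\le R(D)\quad\text{a.s.}
\end{equation}

\emph{Descents.} Call $t\ge0$ a \emph{mark} if $X_{t+1}^\infty\in\mathcal E_\eta$. Marks depend only on the source. Call $(t,t+j]\subset(0,n]$ a \emph{descent} starting at $t$ if $t$ is a mark, $j\ge N$, and
\[
V_{t+j}-V_t\le\eta\ind\{j\le\ell\}.
\]
By the stationarity of $\QQ$, a given interval of length $j$ is a descent with probability at most $2e^{-rj}$.

Suppose that $\mathcal A_n$ occurs. Call a mark in $[0,n-N]$ \emph{stuck} if no descent starts there. Select stuck marks $s_1<\dots<s_p$ greedily from the left, with spacings at least $N$. There are then at most $Np$ stuck marks in all. Each increment $V_{s_{i+1}}-V_{s_i}$ is positive, and it exceeds $\eta$ unless $s_{i+1}-s_i>\ell$. Also $V_{s_1}\ge-\delta n$ and $V_{s_p}<V_n\le\delta n$. Therefore
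\[
p\le1+n/\ell+2\delta n/\eta.
\]
Call $t\in[0,n)$ \emph{ready} if a descent starts in $[t,t+h)$. If $t$ is not ready, then $[t,t+h)$ contains no mark, or contains a stuck mark, or reaches beyond $n-N$. By the ergodic theorem, the number of such $t$ is at most
\[
\epsilon n+hNp+N+h\le3\epsilon n
\]
for all $n$ beyond a threshold that depends only on the source.

\emph{Covering.} Scan from $t=0$ until $t\ge n$. If $t$ is not ready, move to $t+1$. If it is ready, select a descent starting in $[t,t+h)$, and move to its right endpoint plus $g$. The selected descents are separated, and there are at most $n/N$ of them. They leave at most $3\epsilon n+(h+g)n/N\le4\epsilon n$ indices uncovered.

A family of separated intervals is determined by its set of endpoints. A union bound over such families, with \eqref{e:prod} and \eqref{e:count}, gives
\[
\QQ(\mathcal A_n)\le e^{\epsilon n-r(1-4\epsilon)n}
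\]
for large $n$, a.s. By \eqref{e:An}, $R(D)\ge r(1-4\epsilon)-\epsilon$. Letting $\epsilon\downarrow0$ completes the proofs of Theorems \ref{t:liminf} and \ref{t:lim}.

\subsection{Balls of nearly minimal radius}

We prove Theorem \ref{t:window}. Let $J$ be an interval immediately to the right of $I$. Deleting the first $g$ indices of $J$ lowers $Z_J$ by at most $\omega$. The lower bound in \eqref{e:prod} therefore gives
\[
F_{I\cup J}(\beta)\le F_I(\beta)+F_J(\beta)+\beta\omega+c.
\]
Since $F_I(\beta)/\beta\downarrow m_I$ as $\beta\uparrow\infty$, we obtain the second inequality in
\begin{equation}\label{e:madd}
m_I+m_J\le m_{I\cup J}\le m_I+m_J+\omega,
\end{equation}
and the first is immediate. So $m_n/n$ converges a.s.\ to $\mu:=\lim_nEm_n/n$, and
\[
\beta\mu\le f(\beta)\le(EF_k(\beta)+\beta\omega+c)/k.
\]
By Proposition \ref{p:rate}, $f(\beta)/\beta\to\Dmin$ as $\beta\to\infty$. By \eqref{e:EF}, $F_k(1)$ is integrable. Dominated convergence gives $\mu\le\Dmin\le(Em_k+\omega)/k$ for every $k$, and so $\mu=\Dmin$.

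For $\kappa\ge2\omega$ define
\[
H_I^\kappa:=\{Z_J\le m_J+\kappa\text{ for all intervals }J\subset I\}.
\]
By Lemma \ref{l:king}, $-n^{-1}\log\QQ(H_n^{2\omega})$ converges a.s.\ to the limit $\gamma$ of its expectations. We claim that $\gamma\le R(\Dmin)$.

Take $\kappa>2\omega$, $n=r(k+g)$, and separated intervals $I_1,\dots,I_r\subset(0,n]$ of length $k$. If $v$ of the events $H_{I_j}^\kappa$ fail, choose an offending subinterval for each, and cut $(0,n]$ at their endpoints. There are at most $2v$ cuts, so \eqref{e:madd} gives $Z_n\ge m_n+v(\kappa-2\omega)$, $\QQ$-a.s. Thus, by \eqref{e:prod},
\[
E_Ye^{-\beta(Z_n-m_n)}\le C^r\prod_{j=1}^r\min\bigl\{1,\ \QQ(H_{I_j}^\kappa)+e^{-\beta(\kappa-2\omega)}\bigr\}.
\]
Take logarithms and expectations, divide by $n$, and let $r\to\infty$:
\[
R(\Dmin)\ge f(\beta)-\beta\Dmin\ge\frac{-E\log\min\{1,\QQ(H_k^\kappa)+e^{-\beta(\kappa-2\omega)}\}-c}{k+g}.
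\]
Let $\beta\uparrow\infty$ and then $\kappa\downarrow2\omega$, using monotone convergence each time. Letting $k\to\infty$ proves the claim.

Since $H_n^{2\omega}\subset\{Z_n\le m_n+2\omega\}$, the upper limit of $L_n((m_n+2\omega)/n)$ is at most $R(\Dmin)$. By \eqref{e:LB}, its lower limit is at least $R(\Dmin+\delta)$ for every $\delta>0$, and $R$ is right continuous. The last assertion of the theorem follows from \eqref{e:LB} and the monotonicity of $L_n$.

\subsection{Memoryless sources and Markov codebooks}

Theorem \ref{t:iff} leads to products of random matrices, where certain entries must be shown to be as large as the norm on the exponential scale. This resembles the law of large numbers for the spectral radius in \cite{AS}, but our matrices need not be invertible. We prove the estimate that we need. Let $\|\cdot\|$ denote the sum of the entries of a matrix.

\begin{lem}\label{l:matrix}
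Let $A_1,A_2,\dots$ be i.i.d.\ substochastic $d\times d$ matrices taking finitely many values, and let $\Pi_n:=A_1\cdots A_n$. Suppose that $n^{-1}\log\|\Pi_n\|\to\gamma>-\infty$ a.s. Then for each $\epsilon>0$, $\Prob\{\|\Pi_n\|\le e^{n(\gamma-\epsilon)}\}$ tends to zero exponentially fast.
\end{lem}

\begin{IEEEproof}
Regard the values of positive probability as letters, and let $\delta$ be their least positive entry. The \emph{pattern} of a word is the Boolean matrix recording the positive entries of its product. The patterns form a finite semigroup $\mathcal S$. Its minimal ideal contains an idempotent $e$, and $e\mathcal Se$ is a group with identity $e$ \cite{CP}. For $b\in\mathcal S$, the inverse $b'$ of $ebe$ in this group satisfies
\begin{equation}\label{e:group}
ebb'=e=b'be.
\end{equation}

Fix a word $z$ with pattern $e$. Read letters until $zz$ first appears. Then read fresh letters until they form a word $vzz$ such that $zvz$ has pattern $e$, and repeat this step indefinitely. Cut the sequence in the middle of each terminating $zz$. This yields an initial word ending in $z$, followed by i.i.d.\ blocks of the form $zvz$. By \eqref{e:group}, each step can at any moment be completed by a word of bounded length. So all these lengths have exponential tails. Let $\tau$ be the mean block length, and let $N_1,N_2,\dots$ be the products over the blocks. They all have pattern $e$, and $\lim_kk^{-1}\log\|N_1\cdots N_k\|\ge\gamma\tau$ by submultiplicativity.

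Since $e$ is a transitive relation, the $N_k$ are simultaneously block triangular. Each diagonal block is either strictly positive or a $1\times1$ zero. Let $\gamma^*\le0$ be the largest growth exponent of the products of a positive diagonal block. We recall why $\gamma^*\ge\gamma\tau$. Fix $\epsilon'>0$. Cutting into pieces of a fixed large length and applying the strong law shows that the log-norm of such a product over $(a,b]\subset(0,k]$ is at most $(b-a)(\gamma^*+\epsilon')+o(k)$, uniformly in $a$ and $b$. A path changes diagonal block at most $d$ times and cannot remain in a zero block. Hence $\log\|N_1\cdots N_k\|\le k(\gamma^*+\epsilon')+o(k)$, as required.

Take an index $i$ in a diagonal block with exponent $\gamma^*$, and write $N_j^*$ for that block of $N_j$. Using the positivity of $N_1^*$ and $N_k^*$, and subadditivity,
\[
E\log(N_1\cdots N_k)(i,i)\ge2\tau\log\delta+E\log\|N_2^*\cdots N_{k-1}^*\|\ge2\tau\log\delta+(k-2)\gamma\tau.
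\]
Fix $k$ so large that this exceeds $(\gamma-\epsilon/2)k\tau$. Group the blocks $k$ at a time. Let $\lambda_j$ be the length of the $j$th group, and let $\xi_j$ be the logarithm of the $(i,i)$ entry of its product. Then $\lambda_j\log\delta\le\xi_j\le0$. So the variables $\zeta_j:=\xi_j-(\gamma-\epsilon/2)\lambda_j$ are i.i.d., with positive mean and exponential tails.

For any $\epsilon'\in(0,1)$, the following hold outside an event of exponentially small probability: the initial word and the first $n+1$ groups each have length at most $\epsilon'n$, and $\sum_{j\le J}\zeta_j\ge-\epsilon'n$ for all $J\le n$. By \eqref{e:group} and $e(i,i)=1$, column $i$ is nonzero for every word ending in $z$. Likewise row $i$ is nonzero for every word beginning with $z$, and hence for every prefix of such a word. Keeping only the paths that are at $i$ at each boundary of a group, we get
\[
\log\|\Pi_n\|\ge(\gamma-\epsilon/2)n-\epsilon'n+2\epsilon'n\log\delta.
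\]
For small $\epsilon'$ this exceeds $n(\gamma-\epsilon)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{t:iff}]
Let $q$ be the transition matrix and $d:=|T|$. Let $\delta$ be the least of the stationary probabilities and the positive transition probabilities. By superadditivity, $m_n/n$ converges a.s.\ to a constant. For any $D'$, we have $L_n(D')=\infty$ if $m_n>nD'$, and $L_n(D')\le-\log\delta$ otherwise. By Theorem \ref{t:liminf} and right continuity, the constant is $D=\Dmin$, and $R(D)\le-\log\delta$. Every path decomposes into cycles and at most $d$ further states, so $D\ge\Dcyc$.

\emph{Suppose that $D>\Dcyc$.} We show that $\sup_n(m_n-nD)=\infty$ a.s. Then (iii) fails and $L_n(D)=\infty$ infinitely often. Since the lower limit of $L_n(D)$ is finite, (i) and (ii) fail as well.

Otherwise there is a $K$ with $\Prob\{\sup_n(m_n-nD)\le K\}>0$. Take $g$ so that $q^{g+1}$ is strictly positive, and $M$ with $\Prob\{\max_j\rho(X_1,j)\le M\}>0$. Put $\alpha:=(D-\Dcyc)/2$. Let $j_1,\dots,j_\ell$ run around an optimal cycle so many times that $2gM-\ell\alpha\le-K-1$. Put $\ell':=\ell+2g$, and consider the source event that
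\begin{itemize}
\item $\max_j\rho(X_k,j)\le M$ for the first $g$ and the last $g$ indices $k\in(0,\ell']$;
\item $\rho(X_{g+k},j_k)\le\underline\rho(j_k)+\alpha$ for $1\le k\le\ell$;
\item $m_{(\ell',\ell'+n]}\le nD+K$ for all $n\ge1$.
\end{itemize}
By independence, this event has positive probability. On it, any two states at times $0$ and $\ell'+1$ can be joined by an allowed path with $Z_{\ell'}\le\ell'D-K-1$. By ergodicity, the event a.s.\ occurs for the shifted source at times $t_1<t_2<\cdots$ with $t_{i+1}>t_i+\ell'$ and $t_i=O(i)$. Use optimal paths on the intervals $(t_i+\ell',t_{i+1}]$ and join them as above. This gives $m_{t_i}\le t_iD-i+O(1)$, contradicting $m_n/n\to D$.

\emph{Suppose that $D=\Dcyc$.} We use a shortest path potential, as is standard in ergodic optimization \cite{Jen}. Give each allowed edge $(i,j)$ the weight $\underline\rho(j)-D$. No cycle has negative weight, so the least weight $u(j)$ of a walk ending at $j$ is finite. After discarding a null set of source letters,
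\[
\tilde\rho(x,(i,j)):=\rho(x,j)-D+u(i)-u(j)\ge0.
\]
Extend the chain to time $0$. The edge process $(Y_{k-1},Y_k)$ satisfies \eqref{e:mix} for some gap, and its total $\tilde\rho$-distortion is
\[
\tilde Z_n=Z_n-nD+u(Y_0)-u(Y_n).
\]
Passing to $\tilde\rho$ therefore replaces $f(\beta)$ by $f(\beta)-\beta D$, so the new rate function equals $R(D)$ at level $0$. By Theorem \ref{t:lim}, $n^{-1}\log\QQ\{\tilde Z_n=0\}\to\gamma:=-R(D)$ a.s. Hence Lemma \ref{l:matrix} applies to the matrices
\[
A_k(i,j):=q(i,j)\ind\{\tilde\rho(X_k,(i,j))=0\}.
\]

On $\{\tilde Z_n=0\}$ we have $Z_n-nD=u(Y_n)-u(Y_0)$. Since a.s.\ no $\Pi_n$ vanishes, $m_n-nD\le\max u-\min u$ for all $n$. If $m_k>kD$ had positive probability for some $k$, then independence and superadditivity would contradict this bound. So (iii) holds. We also have
\begin{equation}\label{e:entries}
\QQ\{Z_n\le nD\}\ge\delta\Delta_n,\qquad\Delta_n:=\max\{\Pi_n(i,j):u(j)\le u(i)\}.
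\end{equation}

Fix $\epsilon>0$, and let $p_n$ be the probability that both $\|\Pi_n\|\le e^{n(\gamma+\epsilon)}$ and $\Delta_n\le e^{n(\gamma-(d+1)\epsilon)}$. With probability $p_n^d$, this happens for each of the first $d$ source blocks of length $n$. The function $u$ cannot increase strictly along $d+1$ states. In that event, therefore,
\[
\|\Pi_{dn}\|\le d^{d+1}e^{n(d\gamma-2\epsilon)}.
\]
By Lemma \ref{l:matrix}, $p_n^d$ decays exponentially, and so does $p_n$. Since $\|\Pi_n\|\le e^{n(\gamma+\epsilon)}$ eventually, the Borel-Cantelli lemma gives $\Delta_n>e^{n(\gamma-(d+1)\epsilon)}$ eventually, a.s. Together with \eqref{e:entries} and \eqref{e:LB}, this proves (i), and hence (ii).
\end{IEEEproof}

\subsection{Extensions and counterexamples}\label{s:extproof}

\begin{IEEEproof}[Proof of Theorem \ref{t:ext}]
Mark with a tilde the quantities computed from $\tilde\QQ$. Apply \eqref{e:adm} to the indicator of a ball and to $e^{-\beta Z_n}$. For large $n$, this gives
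\[
L_n(D)\ge\tilde L_n(D)/p-\eta,\qquad F_n(\beta)\ge\tilde F_n(p\beta)/p-n\eta,
\]
and the same with the two laws exchanged. By \eqref{e:dual} and monotonicity in $\beta$,
\[
\tilde u_n/p-\eta\le u_n\le p(\tilde u_n+\eta)
\]
whenever $u_n$ is $L_n(D)$, $\hat R_n(D)$, $R_n(D)$ or $EF_n(\beta)/n$. Let $n\to\infty$, and then let $p\downarrow1$ and $\eta\downarrow0$ along a sequence. It follows that $f(\beta)$ and $R(D)$ exist, and that $\tilde R(D)\to R(D)$. Moreover, $R$ and each $\tilde R$ are finite at the same points. The quantity $\sup_\beta[f(\beta)-\beta D]$ obeys the same two-sided bound in terms of $\tilde R(D)$, so it equals $R(D)$. The bounds on $L_n$ and $\hat R_n$ now transfer Theorems \ref{t:liminf} and \ref{t:lim} from $\tilde\QQ$ to $\QQ$.

For (a), approximate the continuous factor uniformly by a positive trigonometric polynomial. Let $\tilde\QQ$ be the Gaussian law with the resulting spectral density and the same mean. It is finitely dependent, so it satisfies \eqref{e:mix}. Given $\epsilon>0$, we can arrange that the ratio of the two spectral densities lies in $[1-\epsilon,1+\epsilon]$. The covariance matrices then satisfy the same bounds as quadratic forms. After an affine change of coordinates, $\tilde Q_n$ is standard normal, and $Q_n$ is a product of centered normal laws with variances in $[1-\epsilon,1+\epsilon]$. For small $\epsilon$, each one-dimensional likelihood ratio, in either direction, has $L^{p/(p-1)}$ norm at most $e^\eta$. H\"older's inequality gives \eqref{e:adm}.

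For (b), partition time by a stationary renewal process whose spacings are $k$ or $k+1$ with equal probability. Fill the pieces independently, each according to the corresponding marginal of $\QQ$, and call the resulting law $\tilde\QQ$. The length of the current piece and the position within it form an irreducible aperiodic finite chain, so $\tilde\QQ$ satisfies \eqref{e:mix}. The interval $(0,n]$ meets at most $n/k+2$ pieces. Splitting them off from the left shows that $Q_n$ and $\tilde Q_n$ agree within a factor of $(\max_{j\le k+1}C_j)^{n/k+2}$. For large $k$ this gives \eqref{e:adm}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition \ref{p:sharp}]
By \eqref{e:dual}, $R_n$ is convex and $R_n(D)\le EL_n(D)$. Let $h$ denote the binary entropy function.

(a) Let $(X_k)$ be the stationary alternating binary sequence, $(X_k')$ an independent copy, and $(U_k)$ independent fair bits. Put $Y_k:=(X_k',U_k)$. The law of $(Y_k)$ is ergodic and is an equal mixture of two product measures, so the upper bound in \eqref{e:mix} holds with $g=0$ and $C=2$. Let $\rho(x,(x',u))$ be $1$ if $x=x'$, and $10u$ otherwise. Then $L_n(0)=(1+1/n)\log2$ and $L_n(1)\le n^{-1}\log2$. For $1/2\le D<1$,
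\[
\limsup_nR_n(D)\le\tfrac12\log2<0.35,\qquad\liminf_nL_n(D)\ge\log2-h(0.1)>0.36.
\]

(b) Choose an integer-valued, nondecreasing, subadditive and unbounded function $\kappa$ with $\kappa(0)=0$, $\kappa(1)=1$, $\kappa(n)=o(n)$ and $2^{\kappa(n)}=O(C_n)$. The ceiling of a slowly growing concave function will do. Let $(U_k)_{k\in\mathbb Z}$ be i.i.d.\ bits with $\Prob\{U_k=0\}=1/4$. Independently, let $(N_k)_{k\in\mathbb Z}$ be i.i.d.\ with $\Prob\{N_k=j\}=2^{-j-1}$ for $j\ge0$. Let $r_k$ be the length of the run of equal bits ending at $k$. Put
\[
Y_k:=\bigl(U_k,\ N_k+\kappa(r_{k-1})\ind\{U_k\ne U_{k-1}\}\bigr).
\]

Given $(U_j,N_j)_{j\le k}$, the law of $Y_{k+1}^\infty$ is a measure $\nu_{u,r}$ that depends only on $(u,r)=(U_k,r_k)$. The value of $r$ affects only the second coordinate of $Y$ at the first change of bit. Compared with $r=1$, it shifts that coordinate upward by at most $\kappa(r)$. Hence $\nu_{u,r}\le2^{\kappa(r)}\nu_{u,1}$. Put $\nu:=\nu_{0,1}+\nu_{1,1}$. Each of the values $01$ and $10$ of $U_{n+1}U_{n+2}$ has probability $3/16$, so
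\[
\tfrac3{16}\,\nu\le\Prob\{Y_{n+3}^\infty\in\cdot\mid(U_j,N_j)_{j\le n}\}\le4\cdot2^{\kappa(r_n)}\nu.
\]
Now condition on $Y_1^n$ and $U_0$. If $U_0,\dots,U_n$ are not all equal, then $r_n\le n$. If they are, then $r_n=n+r_0$, and $r_0$ is conditionally geometric. Thus $E[2^{\kappa(r_n)}\mid Y_1^n]=O(2^{\kappa(n)})$ uniformly. Also, $E2^{\kappa(r_n)}$ is finite and does not depend on $n$, so $\nu$ and $\QQ$ agree within constant factors. Both mixing bounds follow.

Take a constant source, and give the letter $(u,v)$ the distortion
\[
u+100\max\{j:\kappa(j)\le v\}.
\]
The strings $(0,0)^n$ and $(1,0)^n$ have average distortions $0$ and $1$, and probabilities at least $\frac14 8^{-n}$ and $\frac34(3/8)^n$. For $1/4\le D\le3/4$, convexity gives
\[
\limsup_nR_n(D)\le\log8-D\log3<1.81.
\]
On the other hand, ending a run of length $j$ costs at least $100j$, and each nonzero $N_k$ costs at least $100$. In the ball of radius $D$, therefore, at most $n/100$ of the $N_k$ are nonzero, and the last run has length at least $0.99n$. That run consists of zeros, because $D<0.99$. Hence
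\[
\liminf_nL_n(D)\ge0.99\log4+\log2-h(0.01)>2,
\]
which completes the proof.
\end{IEEEproof}

\end{document}
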